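\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}

\title{Determination of compact Lie groups with the Borsuk-Ulam
property by two polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagasaki proved that the Borsuk-Ulam theorem for equivariant maps between
representation spheres holds for tori and elementary abelian $p$-groups, and
for no other compact Lie group. We give a short, self-contained proof. All the
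required counterexamples come from two polynomial formulas, one for the
non-abelian groups and one for the remaining abelian groups. The proof uses no
obstruction theory, no reduction to subgroups or quotients, and no earlier
case of the classification.
\end{abstract}

\section{Introduction}

Borsuk's theorem \cite{Bor} says that an odd map between spheres cannot lower
the dimension. One may ask for the same conclusion when the antipodal action
is replaced by a linear action of a compact Lie group $G$. In what follows,
maps are continuous, representations are finite-dimensional and orthogonal,
and $\dim$ is the real dimension. We write $S(V)$ for the unit sphere of a
representation $V$, and call $V$ \emph{fixed-point-free} if $V^G=0$.

In the terminology of \cite{N1,N2}, $G$ is a \emph{BU-group of type I} if
$\dim V\le\dim W$ whenever $V$ and $W$ are fixed-point-free and there is a
$G$-map $S(V)\to S(W)$. It is a \emph{BU-group of type II} if every $G$-map
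$S(V)\to S(W)$, with $V$ and $W$ fixed-point-free and of equal dimension, has
non-zero degree. Tori $T^n$ and elementary abelian $p$-groups $C_p^n$ have long
been known to be of both types; see \cite{FH,M1,M2}.

\begin{ques*}
Are there any other BU-groups?
\end{ques*}

Marzantowicz \cite{M1} and Bartsch \cite{B} excluded most groups. Nagasaki then
answered the question in the negative, first for finite groups \cite{N1} and
then in general \cite{N2}. The proof in \cite{N2} quotes \cite{B} for connected
groups and \cite{N1} for finite groups. It reduces what is left to
$S^1\times C_p$ and $T^{p-1}\rtimes C_p$ by the classification of
$\bZ[C_p]$-lattices, and treats these two families by equivariant obstruction
theory. As reported in \cite{N3}, Crabb \cite{Cr} later found explicit
counterexamples and another proof for finite groups.

Here the counterexamples for all groups are written down directly.

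\begin{proposition}\label{p1-1}
Let $G$ be a compact Lie group which is neither a torus nor an elementary
abelian $p$-group for any prime $p$. Then there are fixed-point-free
representations $V$, $W$ with $0<\dim W\le\frac34\dim V$ and a real polynomial
$G$-map $F:V\to W$ with $F^{-1}(0)=\{0\}$.
\end{proposition}

From this we recover the classification in full.

\begin{theorem}[{Nagasaki \cite[Theorem 1.2]{N2}}]\label{t1-2}
For a compact Lie group $G$, the three conditions below are equivalent.
\begin{enumerate}
\item $G$ is a BU-group of type I.
\item $G$ is a BU-group of type II.
\item $G\cong T^n$ or $G\cong C_p^n$ for some $n\ge0$ and some prime $p$.
\end{enumerate}
\end{theorem}

The main simplification is in Section \ref{s3}. It rests on the remark that,
on a $d$-dimensional space, a scalar operator of rank less than $d$ is zero.
This disposes of every non-abelian group at once, whether it is finite,
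connected or neither. Section \ref{s4} treats the abelian groups, and
Section \ref{s2} contains the two standard arguments that complete the proof.
Apart from these sections, only textbook facts are needed: the Peter-Weyl
theorem, Schur's lemma and the structure of compact abelian Lie groups
\cite{BtD}, and, for the classical implications from (3), the Thom isomorphism
and the cohomology of $BT^n$ and $BC_p^n$ \cite{MS,tD}.

\begin{remark}\label{rem-1}
Both formulas have precedents. The map of Section \ref{s3} is, up to a
constant, the classical moment map of a special unitary group acting on
matrices. For $G=\mathrm{SU}(2)$ it gives the Hopf map, whose use as a
counterexample goes back to \cite{M1}. What we add is the observation that
$d-1$ copies of any irreducible representation of complex dimension $d\ge2$
give a counterexample; we know of no earlier source for this.

For $G=S^1\times C_p$, the representations in Section \ref{s4} are those of
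\cite[Proposition 4.5]{N2}, where a map is obtained by obstruction theory. Our
formula has the same shape as Crabb's degree-zero map
$(z,w)\mapsto(z^{p^2}-w^p,\,\ol z^{\,p}w)$, quoted in \cite[Section 2]{N3}; see
also \cite[Section 3]{Cr2}. We know \cite{Cr} only through the account in
\cite{N3}, and we claim no priority for the abelian formula.
\end{remark}

\section{The property of BU-groups and reduction to a zero set}\label{s2}

For completeness we first prove the classical half of the theorem, by the
usual Euler class argument (compare \cite{FH,M2}).

\begin{proposition}\label{p2-1}
The groups $T^n$ and $C_p^n$ are BU-groups of types I and II.
\end{proposition}

\begin{proof}
Take cohomology with coefficients in $k=\bQ$ if $G=T^n$, and in $k=\bF_p$ if
$G=C_p^n$. A fixed-point-free representation $W$ is a sum of lines given by
non-trivial characters; the lines are real if $G=C_2^n$ and complex otherwise.
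So the bundle $EG\times_GW\to BG$ is $k$-oriented. It has a Thom class
$u_W\in H_G^{\dim W}(W,W\smallsetminus0)$ in Borel cohomology, whose
restriction to the zero section is the Euler class $e(W)\in H^*(BG)$.

The Euler classes $x_1,\dots,x_n$ of the coordinate characters generate a
polynomial subring $k[x_1,\dots,x_n]$ of $H^*(BG)$, and the character with
exponents $a_1,\dots,a_n$ has Euler class $\sum a_ix_i$. Thus $e(W)$ is a
product of non-zero linear forms, and $e(W)\ne0$.

Let $f:S(V)\to S(W)$ be a $G$-map, with $V$ also fixed-point-free, and let
$\tilde f:(V,V\smallsetminus0)\to(W,W\smallsetminus0)$ be its radial extension.
By the Thom isomorphism,
\[
\tilde f^*u_W=c\,u_V\quad\text{for some } c\in H^{\dim W-\dim V}(BG).
\]
Restriction to the zero section gives $e(W)=c\,e(V)$. Hence $c\ne0$, and so
$\dim V\le\dim W$. If the dimensions are equal, restriction to a fibre shows
that $c$ is the image of $\deg f$ in $k$, so $\deg f\ne0$.
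\end{proof}

In the other direction, a single map refutes both properties. The second step
below is the join argument of \cite[Proposition 3.1]{N2}.

\begin{lemma}\label{l2-2}
Let $V$, $W$ be fixed-point-free representations with
$v=\dim V>w=\dim W>0$, and let $F:V\to W$ be a $G$-map with $F^{-1}(0)=\{0\}$.
Then $G$ is a BU-group of neither type.
\end{lemma}

\begin{proof}
The $G$-map $F/\|F\|:S(V)\to S(W)$ shows that $G$ is not of type I. The
composite
\[
V^{\oplus w}\xrightarrow{\;F\times\dots\times F\;}W^{\oplus w}
\subsetneq W^{\oplus v}
\]
also vanishes only at $0$. Normalising it gives a $G$-map
$S(V^{\oplus w})\to S(W^{\oplus v})$ between spheres of the same dimension
$vw-1\ge1$. This map is not surjective, so its degree is $0$, and $G$ is not of
type II.
\end{proof}

\section{The case of non-abelian groups}\label{s3}

\begin{proof}[Proof of Proposition \ref{p1-1} for non-abelian $G$]
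By the Peter-Weyl theorem, the irreducible unitary representations separate
the points of $G$. Those of complex dimension one are trivial on commutators,
so there is an irreducible unitary representation $U$ of complex dimension
$d\ge2$. Put
\[
V=\Hom_\bC(\bC^{d-1},U),\qquad
W=\{X\in\Hom_\bC(U,U)\mid X^*=X,\ \tr X=0\},
\]
with the Hilbert-Schmidt norms and the actions $g\cdot A=gA$ and
$g\cdot X=gXg^{-1}$. Then $V^G=0$ because $U^G=0$. Also $W^G=0$, because an
operator commuting with $G$ is scalar by Schur's lemma, and a scalar of trace
zero is zero. The dimensions are
\[
\dim V=2d(d-1),\qquad \dim W=(d+1)(d-1),
\]
so that $\dim W/\dim V=(d+1)/(2d)\le 3/4$.

Define $F:V\to W$ by
\begin{equation}\label{e3-1}
F(A)=AA^*-\frac{\tr(AA^*)}{d}\,I .
\end{equation}
This is a $G$-map, since $(gA)(gA)^*=gAA^*g^{-1}$. If $F(A)=0$, then $AA^*$ is
a scalar operator on $U$ of rank at most $d-1$. Hence $AA^*=0$, and so $A=0$.
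\end{proof}

\section{The case of abelian groups}\label{s4}

For a character $\chi:G\to S^1$, let $\bC_\chi$ denote $\bC$ with the action
$g\cdot z=\chi(g)z$.

\begin{proof}[Proof of Proposition \ref{p1-1} for abelian $G$]
Write $G\cong T^n\times K$ with $K$ finite abelian, so that the character group
of $G$ is isomorphic to $\bZ^n\times K$. Since $G$ is not a torus, $K$ is
non-trivial, and there is a character $\omega$ of some prime order $p$. Since
$G$ is not an elementary abelian $p$-group, there is a character $\chi$ with
$\chi^p\ne1$. As $(\chi\omega)^p=\chi^p$, none of the characters $\chi$,
$\chi\omega$, $\chi^p$, $\omega$ is trivial. Therefore
\[
V=\bC_\chi\oplus\bC_\chi\oplus\bC_{\chi\omega}\oplus\bC_{\chi\omega},
\qquad
W=\bC_{\chi^p}\oplus\bC_{\chi^p}\oplus\bC_\omega
\]
are fixed-point-free, with $\dim V=8$ and $\dim W=6$.

Define $F:V\to W$ by
\begin{equation}\label{e4-1}
F(x_1,x_2,y_1,y_2)=
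\bigl(x_1^p-y_1^p,\ \ x_2^p+y_2^p,\ \ \ol x_1y_1-\ol x_2y_2\bigr).
\end{equation}
An element $g\in G$ multiplies $x_i^p$ and $y_i^p$ by $\chi(g)^p$, and
multiplies $\ol x_iy_i$ by $\omega(g)$. So $F$ is a $G$-map. At a zero of $F$,
the first, third and second coordinates give in turn
\[
|x_1|^{2p}=(\ol x_1y_1)^p=(\ol x_2y_2)^p=-|x_2|^{2p}.
\]
Hence $x_1=x_2=0$, and then $y_1=y_2=0$ by the first two coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1-2}]
If (3) holds, then (1) and (2) hold by Proposition \ref{p2-1}. If (3) fails,
then Proposition \ref{p1-1} provides a map to which Lemma \ref{l2-2} applies,
so (1) and (2) both fail.
\end{proof}

\end{document}
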